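\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{{\rm H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\esup}{\operatorname*{ess\,sup}}
\newcommand{\av}[1]{\langle #1\rangle_\Psi}

\title{The critical charge of impurity-bound excitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the three-body Schr\"odinger operator of an exciton and an impurity of charge $\kappa>0$ in one and two dimensions. For a class of interactions containing the Keldysh potential we prove that there is a single critical charge $\kappa_*>1$: bound states exist if and only if $\kappa<\kappa_*$. We also show that bound states disappear at large charge for every even potential with a strict maximum at the origin, with no smoothness assumption. For smooth potentials on the line we find the exact asymptotics of the threshold, and show that it need not be the only one.
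\end{abstract}

\maketitle

\section{\bf Introduction and main results}

An exciton in a quantum wire or in an atomically thin semiconductor can be trapped by a charged impurity. If the impurity is static and the electron and the hole have equal masses, the system is described by
\begin{equation}\label{ham}
\HH_{\kappa,\lambda}=-\Delta_x-\Delta_y-\kappa V(x)+\lambda V(y)-V(x-y)\quad\text{in } L^2(\R^{2d}),\quad d=1,2,
\end{equation}
where $\kappa,\lambda>0$. The physical case is $\HH_\kappa:=\HH_{\kappa,\kappa}$, with $\kappa$ the charge of the impurity. We ask for which charges the discrete spectrum is non-empty.

For contact interactions on the line, Have, Kova\v{r}\'{\i}k, Pedersen and Cornean \cite{hkpc} showed that bound states exist exactly below a critical charge. For Coulomb forces in three dimensions, the shape of the stability domain was studied in \cite{kmrw}. These interactions are homogeneous, so a dilation moves the dependence on $\kappa$ into a single coupling constant. This fails for the Keldysh potential \cite{kel} of two-dimensional semiconductors, which contains a screening length.

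Non-homogeneous interactions were treated by Cornean, Kova\v{r}\'{\i}k and Pedersen \cite{ckp}, whose paper is our starting point. They proved that there are no bound states for large $\kappa$ in two cases: smooth, compactly supported potentials on the line with a non-degenerate maximum, and a logarithmic approximation \cite{ctr} of the Keldysh potential in the plane. In the second case they also found infinitely many eigenvalues for $\kappa$ in a subinterval of $(1/2,1)$. Their numerics for the Keldysh potential suggest a single transition. Their theorems, however, do not exclude that bound states disappear and then return as the charge grows.

Our main result, Theorem \ref{thm-main}, establishes the single transition for the Keldysh potential, for every screening length. Theorem \ref{thm-gen} extends both absence theorems of \cite{ckp} to a general class, and Theorem \ref{thm-1d} makes the one-dimensional one asymptotically sharp.

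\subsection{Notation}
We write $\sigma_d$ and $\sigma_{\rm es}$ for the discrete and the essential spectrum, and $q_{\kappa,\lambda}$ for the quadratic form of \eqref{ham} on $H^1(\R^{2d})$. Test functions are real, and norms without a subscript are $L^2$-norms. We set $h_\kappa=-\Delta-\kappa V$ in $L^2(\R^d)$ and
\[
E_1(\kappa)=\inf\sigma(h_\kappa),\qquad E(\kappa,\lambda)=\inf\sigma(\HH_{\kappa,\lambda}),\qquad b(\kappa)=E_1(\kappa)-E(\kappa,\kappa).
\]
Finally, with $\inf\emptyset=\infty$,
\[
\kappa_c(\lambda)=\inf\{k\geq1:\ \sigma_d(\HH_{\kappa,\lambda})=\emptyset\ \text{ for all }\kappa\geq k\}.
\]

\subsection{General potentials}
The following is assumed throughout.

\begin{assumption}\label{ass-gen}
$V\geq0$ is even and non-zero, and $V\in L^p(\R^d)+L^\infty_\eps(\R^d)$, with $p=1$ if $d=1$ and some $1<p<\infty$ if $d=2$. That is, $V$ differs from a function in $L^p$ by a function of arbitrarily small supremum norm.
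\end{assumption}

We say that $V$ has a \emph{strict maximum at the origin} if
\begin{equation}\label{peak}
\esup_{|x|>\delta}V<\esup_{\R^d}V\leq\infty\qquad\forall\,\delta>0.
\end{equation}

\begin{thm}\label{thm-gen}
Let Assumption \ref{ass-gen} hold.
\begin{enumerate}
\item[(i)] $\sigma_d(\HH_\kappa)\neq\emptyset$ for all $0<\kappa\leq1$, and $\kappa_c(\lambda)=\infty$ for all $\lambda\leq1$.
\item[(ii)] If \eqref{peak} holds, then $\kappa_c(\lambda)<\infty$ for every $\lambda>1$. In particular, $\sigma_d(\HH_\kappa)=\emptyset$ for all large $\kappa$.
\item[(iii)] If $V$ is radial and non-increasing and \eqref{peak} fails, then $\kappa_c(\lambda)=\infty$ for some $\lambda>1$.
\end{enumerate}
\end{thm}

Part (ii) contains Theorem 1.1, Corollary 1.2 and Theorem 1.4(i) of \cite{ckp}. By (i) the range of $\lambda$ is optimal. By (iii), condition \eqref{peak} is necessary and sufficient among radial non-increasing potentials. An explicit criterion for the absence of bound states is given in Corollary \ref{cor-gap}.

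\subsection{The one-dimensional case}
The class considered in \cite{ckp} for $d=1$ is the following.

\begin{assumption}\label{ass-1d}
$V=v\in C_0^3(\R)$ is even and non-negative, $v(x)<v(0)$ for $x\neq0$, and $v''(0)<0$.
\end{assumption}

The proof in \cite{ckp} gives $\kappa_c(\lambda)=O((\lambda-1)^{-4})$ as $\lambda\downarrow1$. The exact behaviour is as follows.

\begin{thm}\label{thm-1d}
Under Assumption \ref{ass-1d},
\[
\lim_{\lambda\downarrow1}\,(\lambda-1)\,\kappa_c(\lambda)=C_v:=\frac{5\int_\R (v')^2}{8\,|v''(0)|\int_\R v}\,.
\]
\end{thm}

In this class bound states can return after they have disappeared.

\begin{prop}\label{prop-return}
There are a potential satisfying Assumption \ref{ass-1d} and charges $1<\kappa_1<\kappa_2$ such that $\sigma_d(\HH_{\kappa_1})=\emptyset$ and $\sigma_d(\HH_{\kappa_2})\neq\emptyset$.
\end{prop}

\subsection{Potentials of Keldysh type}
A single transition therefore requires a condition on the shape of $V$. Ours says that $V$ lies between a logarithm and the Coulomb potential.

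\begin{assumption}\label{ass-K}
$V=V(r)$, $r=|x|$, is of class $C^1$ on $(0,\infty)$ and tends to zero at infinity. The function $W(r):=-rV'(r)$ is positive and non-increasing, and $rW(r)$ is non-decreasing.
\end{assumption}

For $V\in C^2$ the two monotonicity conditions read $1\leq -rV''/V'\leq2$. We check in the Appendix that Assumption \ref{ass-K} holds, for every $r_0>0$, for the Keldysh potential
\begin{equation}\label{keldysh}
V(r)=\frac{\pi}{2r_0}\big[H_0(r/r_0)-Y_0(r/r_0)\big],
\end{equation}
where $H_0$ and $Y_0$ are the Struve and Bessel functions. It also holds for
\begin{equation}\label{ctr}
V(r)=\frac1{r_0}\Big[\log\Big(1+\frac{r_0}r\Big)+c\,e^{-r/r_0}\Big],\qquad 0\leq c\leq\tfrac15 .
\end{equation}
The approximation of \cite{ctr} is \eqref{ctr} with $c\approx0.116$.

\begin{thm}\label{thm-main}
Let $d\in\{1,2\}$ and let Assumptions \ref{ass-gen} and \ref{ass-K} hold. Then there is $\kappa_*\in(1,\infty)$ such that, for $\kappa>0$,
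\[
\sigma_d(\HH_\kappa)\neq\emptyset\quad\Longleftrightarrow\quad \kappa<\kappa_* .
\]
Moreover, $b(\kappa)/\kappa$ is non-increasing on $(0,\infty)$.
\end{thm}

We do not compute $\kappa_*$. The numerical value in \cite{ckp}, for \eqref{keldysh} with $d=2$ and $r_0=20$, is about $1.029$. We also leave open whether the transition is unique for every radial non-increasing potential.

\subsection{The structure of the paper}
Section \ref{sec-pre} collects standard facts and constructs bound states, following the weak coupling and cut-off arguments of \cite{si,gj}. Theorem \ref{thm-gen} is proved in Section \ref{sec-gen}, and the one-dimensional results in Section \ref{sec-1d}. Both sections split off the low-energy states of the electron, as is done in \cite{ckp}.

Section \ref{sec-K} contains the proof of Theorem \ref{thm-main}, which combines two ingredients. One is a reflection comparison for the three-body ground state, by a classical method; see e.g.\ \cite{ho}. The other is a Lipschitz bound on a vector field that transports the one-body ground state density. It is in the spirit of Caffarelli's contraction theorem \cite{caf} and its extension by Kim and Milman \cite{km}, but we prove it directly by counting sign changes.

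\section{\bf Preliminaries}\label{sec-pre}

\subsection{The essential spectrum}
Under Assumption \ref{ass-gen}, for every $\eps>0$ there is $C>0$ such that
\begin{equation}\label{form}
\int_{\R^d}Vw^2\leq\eps\|\nabla w\|^2+C\|w\|^2\qquad\forall\,w\in H^1(\R^d).
\end{equation}
Since $d\leq2$, $E_1(\kappa)$ is a simple negative eigenvalue of $h_\kappa$. Its normalized eigenfunction $\phi_\kappa$ is positive, even and exponentially decaying. We denote by $\gamma_\kappa$ the distance from $E_1(\kappa)$ to the rest of $\sigma(h_\kappa)$. By the min-max principle, $E_1$, $E$ and $\gamma_\kappa$ are continuous in the coupling constants and under $L^p$-perturbations of $V$.

The HVZ theorem, see \cite[Prop.~2.1]{ckp}, gives
\begin{equation}\label{hvz}
\sigma_{\rm es}(\HH_{\kappa,\lambda})=\big[\min\{\Lambda_0,E_1(\kappa)\},\infty\big),\qquad\Lambda_0=\inf\sigma(-2\Delta-V).
\end{equation}
In particular $b\geq0$, and $\sigma_d(\HH_{\kappa,\lambda})$ is empty whenever $\HH_{\kappa,\lambda}\geq E_1(\kappa)$. We abbreviate
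\[
Q[u]=q_{\kappa,\lambda}[u]-E_1(\kappa)\|u\|^2 .
\]
For product functions,
\begin{equation}\label{hartree}
Q[\phi_\kappa(x)\psi(y)]=\int_{\R^d}\Big(|\nabla\psi|^2+(\lambda V-V*\phi_\kappa^2)\,\psi^2\Big)dy .
\end{equation}

\subsection{Existence of bound states}
Fix a smooth function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $n\geq2$ put $\chi_n(y)=\chi(|y|/n)$ if $d=1$, and $\chi_n(y)=\chi(\log|y|/\log n)$ if $d=2$. Then $\chi_n=1$ for $|y|\leq n$, and
\begin{equation}\label{cut}
\|\nabla\chi_n\|\to0,\qquad\|D^2(\chi_n^2)\|_\infty\to0,\qquad\sup_n\|D^2(\chi_n^2)\|_1<\infty .
\end{equation}

\begin{lem}\label{lem-zero}
Let $\rho$ be an even probability density with finite second moment, and let $Z=V-V*\rho$. Then $\int(|\nabla\psi|^2+Z\psi^2)<0$ for some $\psi\in C_0^\infty(\R^d)$.
\end{lem}

\begin{proof}
Since $\rho$ is even, Taylor's formula gives
\[
\|\chi_n^2-\rho*\chi_n^2\|_s\leq\tfrac12\,\|D^2(\chi_n^2)\|_s\int|x|^2\rho\,dx,\qquad1\leq s\leq\infty .
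\]
The functions on the left are thus bounded in $L^1$ and tend to zero in $L^s$ for every $s>1$. By Assumption \ref{ass-gen},
\[
\int Z\chi_n^2=\int V\,(\chi_n^2-\rho*\chi_n^2)\to0 .
\]

Next, $Z\neq0$. Otherwise a mollification $\widetilde V$ of $V$ would satisfy $\widetilde V=\widetilde V*\rho$. The function $\widetilde V$ is continuous, non-negative and non-zero, and it vanishes at infinity. Its set of maximum points would be compact, non-empty and mapped into itself by every translation in $\operatorname{supp}\rho$, which is impossible.

Choose $g\in C_0^\infty$ with $\int Zg<0$ and put $\psi=\chi_n+tg$. As $n\to\infty$, the integral in the statement tends to
\[
2t\int Zg+t^2\int(|\nabla g|^2+Zg^2),
\]
which is negative for small $t>0$.
\end{proof}

\begin{prop}\label{prop-ex}
For every $\kappa>0$ we have $E(\kappa,\kappa)<\Lambda_0$, and $E(\kappa,\lambda)<E_1(\kappa)$ whenever $\lambda\leq1$.
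\end{prop}

\begin{proof}
The second claim follows from \eqref{hartree} and Lemma \ref{lem-zero} with $\rho=\phi_\kappa^2$.

For the first, let $\varphi$ be the positive even ground state of $-2\Delta-V$, and put $u_n=\varphi(x-y)\chi_n(x+y)$. Since $u_n$ is symmetric in $x$ and $y$, we have $\int(V(y)-V(x))u_n^2=0$. Hence $q_{\kappa,\kappa}[u_n]-\Lambda_0\|u_n\|^2$ is a constant multiple of $\|\nabla\chi_n\|^2$ and tends to zero. Choose $g\in C_0^\infty(\R^{2d})$ with
\[
I:=\int(V(y)-V(x))\,\varphi(x-y)\,g\,dx\,dy<0 .
\]
For large $n$ we have $u_n=\varphi(x-y)$ near $\operatorname{supp}g$, and therefore
\[
q_{\kappa,\kappa}[u_n+tg]-\Lambda_0\|u_n+tg\|^2\to2t\kappa I+t^2\big(q_{\kappa,\kappa}[g]-\Lambda_0\|g\|^2\big).
\]
This is negative for small $t>0$.
\end{proof}

Note that $E_1(\kappa)\leq\Lambda_0$ for $\kappa\geq1$. Together with \eqref{hvz} and Proposition \ref{prop-ex}, this shows that if $\kappa\geq1$ or $\lambda=\kappa$, then
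\begin{equation}\label{iff}
\sigma_d(\HH_{\kappa,\lambda})\neq\emptyset\quad\Longleftrightarrow\quad E(\kappa,\lambda)<E_1(\kappa).
\end{equation}

\section{\bf Proofs for general potentials}\label{sec-gen}

\subsection{Auxiliary results}
For $M>0$ let $P=P_{\kappa,M}$ be the spectral projection of $h_\kappa$ for the interval $[E_1(\kappa),E_1(\kappa)+M)$.

\begin{lem}\label{lem-crit}
Let \eqref{form} hold with some $\eps,C\geq0$, and put $s=\|\,|x|P\|$. If $s<\infty$ and
\[
\frac1\lambda+5\eps+C\Big(s^2+\frac1M\Big)\leq1,
\]
then $\HH_{\kappa,\lambda}\geq E_1(\kappa)$.
\end{lem}

\begin{proof}
For $\psi\in H^1(\R^d)$ and $x\in\R^d$, the function $w=\psi(\cdot+x)-\psi$ satisfies $\|\nabla w\|\leq2\|\nabla\psi\|$ and $\|w\|\leq|x|\,\|\nabla\psi\|$. By \eqref{form},
\begin{equation}\label{shift}
\|V(\cdot-x)^{1/2}\psi\|=\|V^{1/2}\psi(\cdot+x)\|\leq\|V^{1/2}\psi\|+(4\eps+C|x|^2)^{1/2}\|\nabla\psi\| .
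\end{equation}
Given $u\in H^1(\R^{2d})$, put $u_1=Pu$ and $u_2=u-u_1$, where $P$ acts in the variable $x$. Apply \eqref{shift} to $u_1(x,\cdot)$ and take the $L^2$-norm in $x$. Since $P$ commutes with $\nabla_y$,
\[
\|V(x-y)^{1/2}u_1\|\leq\|V(y)^{1/2}u_1\|+(4\eps+Cs^2)^{1/2}\|\nabla_yu_1\| .
\]
For $u_2$ we apply \eqref{form} in the variable $y$ and get
\[
\|V(x-y)^{1/2}u_2\|\leq(\eps+C/M)^{1/2}\big(\|\nabla_yu_2\|^2+M\|u_2\|^2\big)^{1/2}.
\]
We add these two bounds and use the Cauchy--Schwarz inequality and the hypothesis:
\begin{align*}
\int V(x-y)u^2&\leq\lambda\|V(y)^{1/2}u_1\|^2+\|\nabla_yu_1\|^2+\|\nabla_yu_2\|^2+M\|u_2\|^2\\
&\leq\lambda\|V(y)^{1/2}u\|^2+\|\nabla_yu\|^2+\|(h_\kappa-E_1(\kappa))^{1/2}u\|^2 .
\end{align*}
This is the inequality $Q[u]\geq0$.
\end{proof}

\begin{cor}\label{cor-gap}
Let \eqref{form} hold with some $\eps,C\geq0$. If $\lambda^{-1}+5\eps+(d+1)C/\gamma_\kappa\leq1$, then $\sigma_d(\HH_{\kappa,\lambda})=\emptyset$. For bounded $V$ one may take $\eps=0$ and $C=\|V\|_\infty$.
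\end{cor}

\begin{proof}
Take $M=\gamma_\kappa$, so that $s=\|\,|x|\phi_\kappa\|$. Each function $x_j\phi_\kappa$ is orthogonal to $\phi_\kappa$, and the form of $h_\kappa-E_1(\kappa)$ takes the value $1$ on it. Hence $s^2\leq d/\gamma_\kappa$.
\end{proof}

\begin{lem}\label{lem-loc}
If \eqref{peak} holds, then $\|\,|x|P_{\kappa,M}\|\to0$ as $\kappa\to\infty$, for every $M>0$.
\end{lem}

\begin{proof}
Fix $\delta>0$, and put $V_\delta=\esup_{|x|>\delta}V$ and $N=-E_1(\kappa)-\kappa V_\delta$. By \eqref{peak} there is a normalized $w\in C_0^\infty$ with $\int Vw^2>V_\delta$. Using $w$ as a trial function, we see that $N\to\infty$ as $\kappa\to\infty$.

Let $\theta=\min\{(|x|-\delta)_+,R\}$, and let $u\in\operatorname{Ran}P$ be normalized. The function $(h_\kappa-E_1)u$ lies in $\operatorname{Ran}P$ and has norm at most $M$. Since $\theta u$ vanishes for $|x|\leq\delta$, the localization formula gives
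\[
N\|\theta u\|^2\leq\langle\theta u,\theta(h_\kappa-E_1)u\rangle+\|u\nabla\theta\|^2\leq M\|\theta P\|^2+1 .
\]
Thus $(N-M)\|\theta P\|^2\leq1$. Letting $R\to\infty$, we obtain $\|\,|x|P\|\leq\delta+(N-M)^{-1/2}$ for large $\kappa$. As $\delta$ is arbitrary, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm-gen}}
Part (i) follows from Proposition \ref{prop-ex} and \eqref{iff}.

For (ii), choose $\eps>0$ with $\lambda^{-1}+7\eps\leq1$, then $C$ as in \eqref{form}, and then $M=C/\eps$. By Lemma \ref{lem-loc} we have $Cs^2\leq\eps$ for all large $\kappa$, and Lemma \ref{lem-crit} applies. The statement about $\HH_\kappa$ follows because $\HH_\kappa\geq\HH_{\kappa,2}$ for $\kappa\geq2$.

In case (iii), $V$ is bounded and equals $V_0=\|V\|_\infty$ on a ball $B$. The quantity
\[
\|\nabla\phi_\kappa\|^2+\kappa\int(V_0-V)\phi_\kappa^2=E_1(\kappa)+\kappa V_0
\]
does not exceed the lowest Dirichlet eigenvalue of $B$. Hence $\phi_\kappa$ is bounded in $H^1$, and its mass outside the bounded set $\{V>V_0/2\}$ tends to zero. Along some sequence $\kappa_n\to\infty$, the densities $\phi_{\kappa_n}^2$ therefore converge in $L^1$ to an even, compactly supported probability density $\rho$. Consequently $V*\phi_{\kappa_n}^2\to V*\rho$ uniformly.

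Let $\psi$ be given by Lemma \ref{lem-zero}. If $\lambda>1$ is close enough to $1$, then \eqref{hartree} is negative for $\kappa=\kappa_n$ and all large $n$. By \eqref{iff}, $\kappa_c(\lambda)=\infty$. \qed

\section{\bf Proofs in the one-dimensional case}\label{sec-1d}

\subsection{Auxiliary results}
Let Assumption \ref{ass-1d} hold, and put $\nu^2=|v''(0)|/2$. We use two facts established in \cite[Lemmas 3.1, 3.2 and their proofs]{ckp}. First, the operator
\[
-\partial_x^2+\sqrt\kappa\,\big(v(0)-v(\kappa^{-1/4}x)\big)
\]
converges to $-\partial_x^2+\nu^2x^2$ in the norm resolvent sense as $\kappa\to\infty$. Second, its normalized ground states have an exponential moment that is bounded uniformly for large $\kappa$.

Write $\phi=\phi_\kappa$ and $\sigma^2=\int x^2\phi^2$. Undoing the scaling, we get
\begin{equation}\label{harm}
\kappa\sigma^4\to\frac1{2|v''(0)|},\qquad\gamma_\kappa\sigma^2\to1,\qquad\int|x|^j\phi^2=O(\sigma^j)\quad(j\geq0).
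\end{equation}
Define
\[
D(x,y)=v(y)-v(y-x),\qquad Z=v-v*\phi^2,\qquad G(y)=\int_{-\infty}^yZ .
\]
Taylor's formula and the evenness of $\phi$ give
\begin{align*}
D(x,y)-xv'(y)&=-x^2\int_0^1(1-s)\,v''(y-sx)\,ds,\\
G(y)+\frac{\sigma^2}2v'(y)&=\frac12\int_\R x^3\phi^2(x)\int_0^1(1-s)^2\,v''(y-sx)\,ds\,dx .
\end{align*}
Translation by $x$ has norm at most $(1+|x|)^{1/2}$ in $L^2(\R,(1+|y|)dy)$. Hence, by \eqref{harm},
\begin{equation}\label{taylor}
\begin{aligned}
D-xv'(y)&=O(\sigma^2)&&\text{in } L^2\big(\R^2,(1+|y|)\phi^2(x)\,dx\,dy\big),\\
G+\tfrac12\sigma^2v'&=O(\sigma^3)&&\text{in } L^2\big(\R,(1+|y|)\,dy\big).
\end{aligned}
\end{equation}

\subsection{Proof of Theorem \ref{thm-1d}}
Fix $t>0$ and let $\lambda=1+t/\kappa$. We show that, for all large $\kappa$, the form $Q$ is non-negative if $t>C_v$ and takes negative values if $t<C_v$. Since $Q$ is non-decreasing in $\lambda$, the theorem then follows from \eqref{iff}. By \eqref{harm},
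\[
(\lambda-1)\sigma^{-4}\to\tau:=2|v''(0)|\,t ,
\]
and the sign of $t-C_v$ is that of $\tau\int v-\frac54\int(v')^2$.

\smallskip
\emph{The case $t>C_v$.} Write $u=\phi(x)\psi(y)+f$, with $f(\cdot,y)\perp\phi$ for almost every $y$. Then
\[
Q[u]=\int\Big((\psi')^2+\big((\lambda-1)v+Z\big)\psi^2\Big)dy+2\langle D\phi\psi,f\rangle+Q[f].
\]
Since $Q[f]\geq(\gamma_\kappa-v(0))\|f\|^2$, the sum of the last two terms is at least $-\|D\phi\psi\|^2/(\gamma_\kappa-v(0))$. Moreover, for $0<\eta<1$,
\[
\int Z\psi^2=-2\int G\psi\psi'\geq-(1-\eta)\|\psi'\|^2-\frac1{1-\eta}\int G^2\psi^2 .
\]
Therefore $Q[u]\geq\eta\|\psi'\|^2+\sigma^4\int N_\kappa\psi^2$, where
\[
N_\kappa=\sigma^{-4}\Big((\lambda-1)v-\frac{G^2}{1-\eta}-\frac{\int D^2\phi^2\,dx}{\gamma_\kappa-v(0)}\Big).
\]
By \eqref{harm} and \eqref{taylor},
\[
N_\kappa\to\tau v-\Big(1+\frac1{4(1-\eta)}\Big)(v')^2\qquad\text{in }L^1\big(\R,(1+|y|)\,dy\big).
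\]
Fix $\eta$ so small that the limit has positive integral. Then fix $\delta>0$ such that $\int N_\kappa\geq\delta\int|N_\kappa|$ for all large $\kappa$. From
\[
|\psi(y)^2-\psi(0)^2|\leq\delta\,\psi(0)^2+(1+\delta^{-1})\,|y|\,\|\psi'\|^2
\]
we obtain $\int N_\kappa\psi^2\geq-K\|\psi'\|^2$, with $K$ independent of $\kappa$. Since $\sigma\to0$, it follows that $Q\geq0$ for large $\kappa$.

\smallskip
\emph{The case $t<C_v$.} Put $F=\frac12v(y)+xv'(y)$ and $u_n=\phi(x)(\chi_n(y)-\sigma^2F)$. By the ground state representation, as $n\to\infty$,
\[
Q[u_n]\to\int_{\R^2}\Big(\sigma^4|\nabla F|^2+\big((\lambda-1)v(y)+D\big)(1-\sigma^2F)^2\Big)\phi^2(x)\,dx\,dy .
\]
We have $\int D\phi^2=0$, and $\int DF^2\phi^2=O(\sigma)$ because $|D|\leq\|v'\|_\infty|x|$. A direct computation and \eqref{taylor} give
\begin{align*}
\int|\nabla F|^2\phi^2&=\frac54\int(v')^2+O(\sigma^2),\\
\int DF\phi^2&=-\frac12\int Gv'+\int xv'D\phi^2=\frac54\,\sigma^2\int(v')^2+O(\sigma^3).
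\end{align*}
The limit of $Q[u_n]$ thus equals $\sigma^4\big(\tau\int v-\frac54\int(v')^2+o(1)\big)$, which is negative for large $\kappa$. \qed

\subsection{Proof of Proposition \ref{prop-return}}
Let $j$ satisfy Assumption \ref{ass-1d}, with $j(0)=1$ and $\operatorname{supp}j\subset[-1,1]$. Take $v_0=Aj$, with $A$ so large that
\[
\int\big((\psi')^2-\tfrac12v_0\psi^2\big)<0\qquad\text{for some }\psi\in C_0^\infty(0,1).
\]
By \eqref{harm} we can fix $\kappa_1>1$ such that the gap for $v_0$ satisfies $\kappa_1^{-1}+6A/\gamma_{\kappa_1}<1$. By continuity of the gap and Corollary \ref{cor-gap}, there is $\eta>0$ such that $\sigma_d(\HH_{\kappa_1})=\emptyset$ for every even $v$ with $0\leq v\leq3A$ and $\|v-v_0\|_1<\eta$.

Now add two narrow bumps:
\[
v_1(x)=v_0(x)+2A\,j\Big(\frac{x-3}\delta\Big)+2A\,j\Big(\frac{x+3}\delta\Big).
\]
Choose $\delta$ so small that $\|v_1-v_0\|_1<\eta$ and $\operatorname{supp}\psi\subset(\delta,1)$. The maximum $2A$ of $v_1$ is attained only at $\pm3$. For this potential $E_1(\kappa)/\kappa\to-2A$, and so $\int(2A-v_1)\phi_\kappa^2\to0$. By evenness, $\phi_\kappa^2$ converges weakly to the measure with mass $\frac12$ at each of the points $\pm3$.

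Since $v_1$ vanishes on the support of $\psi(\cdot-3)$, formula \eqref{hartree} with $\lambda=\kappa$ gives
\[
\limsup_{\kappa\to\infty}Q[\phi_\kappa(x)\psi(y-3)]\leq\int\big((\psi')^2-\tfrac12v_0\psi^2\big)<0 .
\]
Thus $b(\kappa_2)>0$ for the potential $v_1$ and some $\kappa_2>\kappa_1$.

Finally, let $v=v_1+2A\,j(\cdot/\delta')$. For small $\delta'$, this potential satisfies Assumption \ref{ass-1d} with $v(0)=3A$. Moreover, $\|v-v_0\|_1<\eta$ and, by continuity, $b(\kappa_2)>0$. \qed

\section{\bf Proofs for potentials of Keldysh type}\label{sec-K}

Let Assumptions \ref{ass-gen} and \ref{ass-K} hold. The identity
\[
V(r)-W(r)=\int_r^\infty\frac{sW(s)-rW(r)}{s^2}\,ds
\]
shows that
\begin{equation}\label{VW}
V-W\ \text{ is non-negative and non-increasing.}
\end{equation}

Until Subsection \ref{sec-end} we assume in addition that $W$ is bounded, as it is for \eqref{keldysh} and \eqref{ctr}. Then $V$ has a logarithmic singularity, and both $h_\kappa$ and $\HH_\kappa$ have domain $H^2$.

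Fix $\kappa$ with $b(\kappa)>0$, and write $h=h_\kappa$, $\phi=\phi_\kappa$, $E_1=E_1(\kappa)$ and $E=E(\kappa,\kappa)$. By \eqref{iff}, $E$ is a discrete eigenvalue of $\HH_\kappa$. It is simple, and its normalized eigenfunction $\Psi$ is positive and decays exponentially; see \cite[Secs.~XIII.11, XIII.12]{rs}. By elliptic regularity, $\phi$ and $\Psi$ belong to $W^{2,s}_{\rm loc}$ for all $s<\infty$, and hence to $C^1$. By the eigenvalue equations they remain in $H^2$ after multiplication by $\langle z\rangle=(1+|z|^2)^{1/2}$, where $z$ denotes all the variables. We write
\[
\overline U=\int U\phi^2\,dx,\qquad\av{F}=\int F\,\Psi^2\,dx\,dy .
\]

\subsection{Auxiliary results}
The first lemma says that the hole tends to lie farther from the impurity than the electron.

\begin{lem}\label{lem-swap}
$\Psi(y,x)\leq\Psi(x,y)$ on $\Omega=\{(x,y):|x|<|y|\}$.
\end{lem}

\begin{proof}
Put $\Psi^*(x,y)=\Psi(y,x)$. By uniqueness, $\Psi$ is invariant when the same orthogonal transformation is applied to $x$ and $y$. If $|x|=|y|$, some orthogonal transformation exchanges $x$ and $y$. Hence $\Psi^*=\Psi$ on $\partial\Omega$, and $w=(\Psi^*-\Psi)_+\mathbf 1_\Omega$ belongs to $H^1(\R^{2d})$. Since $V$ is decreasing,
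\[
(\HH_\kappa-E)(\Psi^*-\Psi)=-2\kappa\,(V(x)-V(y))\,\Psi^*\leq0\qquad\text{in }\Omega .
\]
Testing with $w$ gives $q_{\kappa,\kappa}[w]\leq E\|w\|^2$, so $w$ is a multiple of $\Psi$. As $w$ vanishes outside $\Omega$, it is zero.
\end{proof}

Next, let $U$ be radial and continuous on $(0,\infty)$, with $|U|\leq V$. Define the radial function $\omega_U$ by
\begin{equation}\label{omega}
(h-E_1)(\omega_U\phi)=2\kappa\,(U-\overline U)\,\phi,\qquad\omega_U\phi\in H^2(\R^d),\qquad\omega_U\phi\perp\phi .
\end{equation}
Again by elliptic regularity, $\omega_U\in C^1(\R^d)$, and \eqref{omega} can be written as
\begin{equation}\label{omega2}
-\dv(\phi^2\nabla\omega_U)=2\kappa\,(U-\overline U)\,\phi^2 .
\end{equation}
With $m(r)=r^{d-1}\phi(r)^2$, put
\[
\xi_U(r)=\frac1{m(r)}\int_0^r\omega_U(s)\,m(s)\,ds .
\]
This function is linear in $U$, and $\xi_U(0+)=0$. Up to sign, it is the radial velocity field that transports $\phi^2$ when the potential is perturbed by $-\kappa U$.

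\begin{lem}\label{lem-mono}
If $U$ is non-increasing, then $\xi_U$ is non-decreasing.
\end{lem}

\begin{proof}
We drop the index $U$. For functions on $(0,\infty)$ define $Sg=(mg)'/m$. Then $S\xi=\omega$, and by \eqref{omega2}
\begin{equation}\label{flux}
m(r)\,\omega'(r)=-2\kappa\int_0^r(U-\overline U)\,m\,ds .
\end{equation}
Since $U$ is non-increasing and $\int_0^\infty(U-\overline U)m=0$, the right-hand side is non-positive and tends to zero at infinity. So $\omega$ is non-increasing. Since $\int_0^\infty\omega m=0$, it follows in the same way that $m\xi$ is non-negative and tends to zero at infinity.

The function $w=\sqrt m$ solves $w''=Yw$, where
\[
Y=-\kappa V-E_1+\frac{(d-1)(d-3)}{4r^2},\qquad Y'=\frac{\kappa W}r+\frac{(d-1)(3-d)}{2r^3}.
\]
Note that $Y'$ is non-increasing. For $\mu=S1=2w'/w$ we have $\mu'+\mu^2/2=2Y$, and hence
\[
S(\mu')=\mu''+\mu\mu'=2Y' .
\]
Since $w\in H^2(1,\infty)$, both $m$ and $m\mu'=2(Yw^2-(w')^2)$ tend to zero at infinity.

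Suppose now that $\xi(r_1)>\xi(r_2)$ for some $r_1<r_2$. Choose $c$ strictly between these two values; then $c>0$. Put
\[
g=\xi-c,\qquad k=(Sg)'=\omega'-c\mu' .
\]
By the above, $mg$ and $mk$ tend to zero at infinity, and
\begin{equation}\label{Sk}
Sk=-2\kappa\,(U-\overline U)-2cY'\quad\text{is non-decreasing.}
\end{equation}
The function $mg$ is negative near $0$, positive at $r_1$ and negative at $r_2$, and it tends to zero at infinity. By the mean value theorem, $Sg$ has the signs $+,-,+$ at three successive points. Therefore $k$ has the signs $-,+$ at two successive points. Since $mk\to0$, the function $Sk$ has the signs $+,-$ at two successive points. This contradicts \eqref{Sk}.
\end{proof}

\begin{lem}\label{lem-lip}
The vector field $X(x)=\xi_{W/2}(|x|)\,x/|x|$ is Lipschitz. Its derivative is a symmetric matrix satisfying $0\leq DX\leq\frac12$, and $\dv(\phi^2X)=\omega_{W/2}\,\phi^2$.
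\end{lem}

\begin{proof}
Commuting $h$ with $x\cdot\nabla$, we find
\[
(h-E_1)\Big(x\cdot\nabla\phi+\frac d2\,\phi\Big)=(2\kappa V-\kappa W+2E_1)\,\phi .
\]
The function in brackets on the left is orthogonal to $\phi$. Taking the scalar product of the equation with $\phi$ gives $E_1=-\kappa\,\overline{(V-W/2)}$. Hence $\omega_{V-W/2}=\frac d2+r\phi'/\phi$, which equals $S(r/2)$. Thus $\xi_{V-W/2}=r/2$, and by linearity
\[
\xi_{W/2}+\xi_{V-W}=\frac r2 .
\]
Both terms are non-decreasing, by Assumption \ref{ass-K}, \eqref{VW} and Lemma \ref{lem-mono}. So $\xi=\xi_{W/2}$ satisfies $0\leq\xi'\leq\frac12$, and consequently $0\leq\xi/r\leq\frac12$. The eigenvalues of $DX$ are $\xi'$ and, if $d=2$, $\xi/r$. The last claim is the relation $S\xi=\omega_{W/2}$.
\end{proof}

\subsection{A virial inequality}
We now bound the extent to which the hole can concentrate the electron near the impurity.

\begin{prop}\label{prop-key}
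$\kappa\,\big(\av{W(x)}-\overline W\big)\leq\av{W(x-y)}$.
\end{prop}

\begin{proof}
Put $\omega=\omega_{W/2}$ and $\mathcal Du=2X(x)\cdot\nabla_xu+(\dv X)(x)\,u$.

First let $u\in C_0^\infty(\R^d)$ and $f=u/\phi$. Then $\mathcal Du=\phi\,(2X\cdot\nabla f+\omega f)$ and $(h-E_1)u=-\phi^{-1}\dv(\phi^2\nabla f)$. Integration by parts gives
\[
\langle\mathcal Du,(h-E_1)u\rangle=\int\Big(2\nabla f\cdot DX\,\nabla f+X\cdot\nabla|\nabla f|^2+\omega|\nabla f|^2+\tfrac12\nabla\omega\cdot\nabla(f^2)\Big)\phi^2 .
\]
By Lemma \ref{lem-lip}, the first term is non-negative, and the second and third cancel after integration. We evaluate the fourth by \eqref{omega2} and obtain
\[
\langle\mathcal Du,(h-E_1)u\rangle\geq\frac\kappa2\int(W-\overline W)\,u^2 .
\]

Now let $u\in C_0^\infty(\R^{2d})$. We have $u\,\mathcal Du=\dv_x(Xu^2)$, and $\mathcal D$ commutes with $\nabla_y$. Hence $\langle\mathcal Du,(-\Delta_y+\kappa V(y)+E_1-E)u\rangle=0$, and
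\[
\langle\mathcal Du,(\HH_\kappa-E)u\rangle\geq\frac\kappa2\int\big(W(x)-\overline W\big)u^2-\int V(x-y)\,u\,\mathcal Du .
\]
Since $|X|\leq|x|/2$ and $\dv X$ is bounded, all terms are continuous in the norm $\|\langle z\rangle u\|_{H^2}$. By density we may take $u=\Psi$, which gives
\begin{equation}\label{vir}
\frac\kappa2\big(\av{W(x)}-\overline W\big)\leq\int V(x-y)\dv_x(X\Psi^2)\,dx\,dy .
\end{equation}

By dominated convergence, the right-hand side is the limit of the integrals $I_n$ in which $V$ is replaced by the Lipschitz function $\min\{V,n\}$. Put $K_n=W(x-y)\,|x-y|^{-2}\,\mathbf 1_{\{V(x-y)<n\}}$. We integrate by parts, and then exchange $x$ and $y$ in the complement of $\Omega$:
\begin{align*}
I_n&=\int K_n\,X(x)\cdot(x-y)\,\Psi^2(x,y)\\
&=\int_\Omega K_n\Big(X(x)\cdot(x-y)\,\Psi^2(x,y)+X(y)\cdot(y-x)\,\Psi^2(y,x)\Big).
\end{align*}
On $\Omega$ we have $X(y)\cdot(y-x)\geq0$. By Lemma \ref{lem-swap} we may therefore replace $\Psi(y,x)$ by $\Psi(x,y)$ to get an upper bound. With Lemma \ref{lem-lip} this yields
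\[
I_n\leq\int_\Omega K_n\,\big(X(x)-X(y)\big)\cdot(x-y)\,\Psi^2(x,y)\leq\frac12\av{W(x-y)} .
\]
Together with \eqref{vir}, this proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}\label{sec-end}
We first show that $b(\kappa)/\kappa$ is non-increasing.

Suppose that $W$ is bounded. On the open set $\{b>0\}$, both $E$ and $E_1$ are simple isolated eigenvalues, and hence analytic in $\kappa$. The Feynman--Hellmann formula gives
\[
\kappa E'-E=\av{V(x-y)}-\|\nabla\Psi\|^2,\qquad\kappa E_1'-E_1=-\|\nabla\phi\|^2 .
\]
The energies of $\Psi$ and $\phi$ are stationary under dilations, which gives the virial identities
\[
2\|\nabla\Psi\|^2=\kappa\av{W(x)}-\kappa\av{W(y)}+\av{W(x-y)},\qquad2\|\nabla\phi\|^2=\kappa\overline W .
\]
Combining these with Proposition \ref{prop-key} and \eqref{VW}, we obtain
\begin{align*}
b-\kappa b'&=\frac\kappa2\av{W(y)}+\av{(V-\tfrac12W)(x-y)}-\frac\kappa2\big(\av{W(x)}-\overline W\big)\\
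&\geq\frac\kappa2\av{W(y)}+\av{(V-W)(x-y)}>0 .
\end{align*}
So $b(\kappa)/\kappa$ is strictly decreasing on every component of $\{b>0\}$. Since $b$ is continuous and non-negative, no component can have a positive left endpoint. Hence $b(\kappa)/\kappa$ is non-increasing on $(0,\infty)$.

If $W$ is unbounded, put
\[
V_n(r)=\int_r^\infty\min\{W(s),n\}\,\frac{ds}s .
\]
These potentials satisfy Assumptions \ref{ass-gen} and \ref{ass-K}. We have $0\leq V-V_n\leq V$, and $V-V_n$ is supported in a ball that shrinks to the origin. Thus $V-V_n\to0$ in $L^p$. The functions $b$ associated with $V_n$ therefore converge pointwise to the one associated with $V$, and the monotonicity passes to the limit.

Finally, $V$ is strictly decreasing, so \eqref{peak} holds. By Theorem \ref{thm-gen} and \eqref{iff}, we have $b>0$ on $(0,1]$ and $b(\kappa)=0$ for large $\kappa$. Since $b(\kappa)/\kappa$ is continuous and non-increasing, $\{b>0\}=(0,\kappa_*)$ for some $1<\kappa_*<\infty$. The theorem now follows from \eqref{iff}. \qed

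\appendix
\section{}

\begin{lem}
The potentials \eqref{keldysh} and \eqref{ctr} satisfy Assumptions \ref{ass-gen} and \ref{ass-K} for $d=1,2$, and the corresponding functions $W$ are bounded.
\end{lem}

\begin{proof}
The conditions are invariant under dilations and under multiplication by positive constants, so let $r_0=1$. Both potentials are positive, have a logarithmic singularity at the origin and vanish at infinity. This gives Assumption \ref{ass-gen}.

For \eqref{keldysh}, formula 11.5.2 of \cite{nist} reads $V(r)=\int_0^\infty e^{-rt}(1+t^2)^{-1/2}dt$. Integrating by parts, we get
\[
W(r)=\int_0^\infty\frac{e^{-rt}\,dt}{(1+t^2)^{3/2}},\qquad rW(r)=\int_0^\infty\frac{e^{-s}\,ds}{(1+s^2/r^2)^{3/2}} .
\]
The first function is positive, bounded and decreasing, and the second is increasing.

For \eqref{ctr} we have $W=(1+r)^{-1}+c\,re^{-r}$, which is positive and bounded. Since $(1+r)e^{-r}\leq1$ and $r^4e^{-r}\leq256\,e^{-4}<5$,
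\begin{align*}
(1+r)^2\,W'&=-1+c\,(1-r^2)(1+r)\,e^{-r}\leq-1+c<0,\\
(1+r)^2\,(rW)'&=1-c\,(r^4-3r^2-2r)\,e^{-r}\geq1-5c\geq0 .\qedhere
\end{align*}
\end{proof}

\end{document}
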